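\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\varLambda}
\newcommand{\palm}{\dot{\mu}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\chF}{{\boldsymbol 1}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\Av}{{\rm Av}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Dworkin's argument from one estimate]
{Dworkin's argument from one estimate:\\
Diffraction, Dynamics, and Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a stationary point process whose outcomes are uniformly discrete
coloured subsets of $\Rd$, each colour having a real scattering weight. Deng
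and Moody proved that the $L^2$-space of the diffraction embeds isometrically
and equivariantly into the $L^2$-space of the process. For ergodic processes
with distinct non-zero weights, they also proved that the correlations of a
typical point set determine the law.

We derive both theorems from one elementary boundary estimate. The proof uses
no Campbell formula, no theory of reduced moments, and no theorem of Bochner
type, and it treats all colours and all orders of correlation at once.
\end{abstract}

\maketitle

\section{Introduction}

Picture an unbounded solid, built from finitely many kinds of atoms that keep
some minimum distance apart, and place a large cube in it. There are two ways
of averaging over the cube. One can cut out the atoms inside and count their
pairs, triples, and so on, weighting each atom by its scattering strength. This
leads to the correlations of the solid and, through the Fourier transform, to
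its diffraction. Or one can leave the solid intact, move an observer through
the cube, and average what the observer sees. This leads to a translation
invariant probability measure $\mu$ on a space $X$ of point sets. Dworkin's
argument \cite{Dworkin} rests on the fact that, for pairs, the two averages
agree.

Deng and Moody \cite{DM} gave this connection a precise form, building on
Gou\'er\'e's description of the autocorrelation by the Palm measure
\cite{Gouere}. Their main embedding theorem
\cite[Thm.~3]{DM}\footnote{Statement numbers refer to the arXiv versions of the
papers cited.} places the $L^2$-space of the diffraction isometrically and
equivariantly inside $L^2(X,\mu)$. The embedding need not be onto. However, if
the weights are distinct and non-zero, then the constants and the images of the
Schwartz functions generate a dense algebra \cite[Thm.~4]{DM}, and the
correlations of a typical point set determine $\mu$ \cite[Thm.~5]{DM}. Our
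purpose is to give a short proof of all three results. They are
Thms.~\ref{embedding}, \ref{algebra} and \ref{correlations} below.

The shortest route to the embedding that we know is that of Baake and Lenz
\cite{BL}; see also \cite{LS1}. It has three parts. An identity expresses inner
products in $L^2(X,\mu)$ through a closed formula for the autocorrelation
\cite[Lemma~7]{BL}. The diffraction measure is then supplied by the extension
of Bochner's theorem to unbounded positive definite measures \cite{BF}. A
separate boundary argument ties the closed formula to individual point sets
\cite[Thm.~5]{BL}.

For the theorem on correlations, the shortest proof that we know is that of
Lenz and Moody \cite[Lemma~1.2, Thm.~1.4]{LM}, which treats one colour. It uses
the Stone--Weierstrass theorem to pass from moments to $\mu$, and an induction
to recover low moments from high ones. The passage from correlations to moments
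is quoted from the factorization and ergodic theorems for moment measures in
\cite{DVJ}. For several colours, \cite{DM} uses partitions of $X$, M\"obius
inversion, and two Vandermonde systems.

Our point is that the boundary argument, which is needed anyway in order to
speak of individual point sets, can do nearly all of this work. We state it for
rapidly decreasing functions of any number of variables (Lemma~\ref{boundary}).
Its expectation is the identity between moments and Palm moments. In two
variables it exhibits the diffraction as a limit of squares, so that no theorem
of Bochner type is required. Along a typical orbit it gives all the
correlations. The embedding then follows from Parseval's formula, and the other
two theorems from one application of Stone--Weierstrass.

The gain is in economy, and the tools themselves are old. For pairs and
compactly supported functions, the estimate goes back to \cite{Dworkin}; see
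also \cite{Schlottmann, BL} and \cite[\S2]{LS2}. Viewing the diffraction as a
limit of intensities of finite samples is due to Hof \cite{Hof}, and obtaining
positivity in this way is the device of the classical proof of Herglotz's
theorem by Fej\'er means. The use of Stone--Weierstrass comes from
\cite{BL, LM}. That finitely many moments may be discarded is shown, for one
colour, in \cite{LM}.

Section~\ref{setting} contains the definitions and Section~\ref{averages} the
estimate. The embedding is proved in Section~\ref{diffraction}, and the other
two theorems in Sections~\ref{algebraSec} and \ref{higher}. No result of
\cite{DM} is used.

\section{Point sets, weights, and point processes}\label{setting}

\subsection{Point sets and their laws}
We write $\ell$ for Lebesgue measure on $\Rd$, $C_R$ for the open cube of side
$R$ centred at $0$, and $\Sch$ for the Schwartz space of $\Rd$. The Fourier
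transform is $\hat f(k)=\int f(x)e^{-2\pi i k\cdot x}\dd x$ for functions and
$\widehat\gamma(h)=\gamma(\hat h)$ for tempered distributions.

Fix $r>0$ and a number $m$ of colours. Let $X$ be the set of all
$\gL\subset\Rd\times\{1,\dots,m\}$ that have at most one point above each
translate of $C_r$. We identify $\gL$ with its counting measure $\gl$ and give
$X$ the vague topology. It is standard that $X$ is compact and metrizable, and
that the translations $T_t(x,i)=(t+x,i)$ define a continuous action of $\Rd$ on
it; see \cite[App.~A2]{DVJ} and \cite[\S3]{BL}. For a function $G$ on $X$ or on
$\Rd$ we put $T_tG=G\circ T_{-t}$.

By a {\bf point process} we mean a translation invariant Borel probability
measure $\mu$ on $X$, and we write $\mu(G)=\int_X G\dd\mu$. Ergodicity is
assumed only where it is stated.\footnote{In \cite{DM} the letter $X$ denotes
the support of $\mu$, which gives the same $L^2(X,\mu)$. Two processes with
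different values of $r$ can be compared by using the smaller value.}

\subsection{Weights and counting functions}
Fix a {\bf system of weights} $w=(w_1,\dots,w_m)\in\RR^m$, and put
\[ \gl^w=\sum_{(x,i)\in\gL}w_i\,\delta_x\,,\qquad \rho(x)=(1+|x|)^{-d-1}\,. \]
Since each translate of $C_r$ holds at most one point, there is a constant $K$
such that
\begin{equation}\label{K}
\int_{\Rd}\rho(x-t)\dd|\gl^w|(x)\le K
\qquad\mbox{for all } \gl\in X,\ t\in\Rd\,.
\end{equation}

A {\bf test function} of $p$ variables is a continuous complex function $F$ on
$(\Rd)^p$ with $F(\bx)=O(|\bx|^{-N})$ for every $N$. Its {\bf counting
function} is
\[ N^w_F(\gl)=\int F(\bx)\dd\gl^w(\bx)\,, \]
where ${\rm d}\gl^w(\bx)$ stands for the product of $p$ copies of $\gl^w$. Thus
$N^w_{f_1\otimes\dots\otimes f_p}=N^w_{f_1}\cdots N^w_{f_p}$.

Put $\|F\|_\rho=\sup_{\bx}|F(\bx)|/\prod_j\rho(x_j)$. By \eqref{K} we have
$|N^w_F|\le K^p\|F\|_\rho$. Moreover, $N^w_F$ is continuous on $X$. For a tensor
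product of functions in $C_c(\Rd)$ this follows from the definition of the
topology, and sums of such products approximate any test function in
$\|\cdot\|_\rho$.

\subsection{Palm moments and correlations}
The {\bf weighted Palm measure} of $\mu$ is the finite signed measure on $X$
given by
\begin{equation}\label{Palm}
\palm^w(G)=\frac1{\ell(B)}\int_X\int_B G(T_{-x}\gl)\dd\gl^w(x)\dd\mu(\gl)\,.
\end{equation}
Here $B$ is any bounded Borel set with $\ell(B)>0$. The choice is immaterial
because the double integral, as a function of $B$, is a translation invariant
Radon measure and hence a multiple of $\ell$. We need nothing about Palm
measures beyond this definition. For $n\ge1$, the $n$th {\bf Palm moment} is
the signed Radon measure $\palm^w_n(h)=\palm^w(N^w_h)$ on $(\Rd)^n$. With a
constant $c_n$, it satisfies
\begin{equation}\label{tempered}
|\palm^w_n(h)|\le c_n\|h\|_\rho
\end{equation}
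for all test functions $h$. In particular, it is a tempered distribution.

For a single $\gl\in X$ and a test function $h$ of $n$ variables, put
\begin{align*}
\gamma_{\gl,R}(h)&=R^{-d}\int_{(C_R)^{n+1}}
   h(x_1-x_0,\dots,x_n-x_0)\dd\gl^w(\bx)\,,\\
\gamma'_{\gl,R}(h)&=R^{-d}\int_{C_R\times(\Rd)^n}
   h(x_1-x_0,\dots,x_n-x_0)\dd\gl^w(\bx)\,.
\end{align*}
The $(n+1)$-{\bf point correlation} $\gamma^{(n+1)}_\gl$ is the vague limit of
$\gamma_{\gl,R}$ as $R\to\infty$, if there is one. Taking $B=C_R$ in
\eqref{Palm} gives
\begin{equation}\label{PalmR}
\palm^w_n(h)=\int_X\gamma'_{\gl,R}(h)\dd\mu(\gl)\qquad\mbox{for every }R>0\,.
\end{equation}

\section{Averages and the boundary estimate}\label{averages}

The moving observer's {\bf average} of $G\in C(X)$ is
\[ \Av_R(G)(\gl)=R^{-d}\int_{C_R}G(T_{-t}\gl)\dd t\,. \]
To compare it with the correlations, we attach to a test function $F$ of $n+1$
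variables the test function of $n$ variables
\[ F^\flat(y_1,\dots,y_n)=\int_{\Rd}F(s,s+y_1,\dots,s+y_n)\dd s\,. \]
Every test function $h$ arises in this way: take
$F(\bx)=u(x_0)h(x_1-x_0,\dots,x_n-x_0)$, where $u\in C_c(\Rd)$ has integral
$1$.

\begin{lemma}\label{boundary}
Let $F$ be a test function of $n+1$ variables, $n\ge1$. As $R\to\infty$, the
differences between the three numbers
\[ \gamma_{\gl,R}(F^\flat)\,,\qquad \gamma'_{\gl,R}(F^\flat)\,,\qquad
   \Av_R(N^w_F)(\gl) \]
tend to $0$, uniformly in $\gl\in X$.
\end{lemma}

{\sc Proof:} Write $\bx-t=(x_0-t,\dots,x_n-t)$. The substitution $s=x_0-t$
gives $F^\flat(x_1-x_0,\dots,x_n-x_0)=\int F(\bx-t)\dd t$. So each of the three
numbers is an absolutely convergent integral
\[ R^{-d}\int_{\Rd}\int c(\bx,t)\,F(\bx-t)\dd\gl^w(\bx)\dd t\,, \]
where the cut-off $c(\bx,t)$ is, respectively,
\[ \prod_{j=0}^n\chF_{C_R}(x_j)\,,\qquad \chF_{C_R}(x_0)\,,\qquad
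   \chF_{C_R}(t)\,. \]
The cut-offs agree if the points $t,x_0,\dots,x_n$ are all inside $C_R$ or all
outside it. In any other case the segment from $t$ to some $x_j$ meets
$\partial C_R$, so that $|x_j-t|\ge D_R(t):={\rm dist}(t,\partial C_R)$. Choose
$A$ with $|F(\bx)|\le A\prod_j\rho(x_j)^2$. Wherever the cut-offs disagree, we
then have
\[ |F(\bx-t)|\le A\,(1+D_R(t))^{-d-1}\prod_{j=0}^n\rho(x_j-t)\,. \]
By \eqref{K} and the substitution $t=Rv$, each difference is at most
\[ AK^{n+1}\int_{\Rd}(1+R\,D_1(v))^{-d-1}\dd v \]
in absolute value. This bound is independent of $\gl$, and it tends to $0$ by
dominated convergence. \qed

\begin{prop}\label{moments}
For any point process $\mu$ and any test functions $F$ of $n+1$ variables and
$h$ of $n$ variables,
\[ \mu(N^w_F)=\palm^w_n(F^\flat)\qquad\mbox{and}\qquad
   \palm^w_n(h)=\lim_{R\to\infty}\int_X\gamma_{\gl,R}(h)\dd\mu(\gl)\,. \]
\end{prop}

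{\sc Proof:} Integrate the three numbers of Lemma~\ref{boundary} against $\mu$.
The second gives $\palm^w_n(F^\flat)$ by \eqref{PalmR}, and the third gives
$\mu(N^w_F)$ by invariance. Neither depends on $R$, so they are equal, and the
first converges to their common value. Finally, every $h$ is some $F^\flat$.
\qed

\section{Diffraction and the embedding}\label{diffraction}

The {\bf diffraction} of $\mu$ is $\widehat{\palm^w_1}$. So far we know only
that it is a tempered distribution. For functions $\phi$ on $\Rd$, put
$U_t\phi(k)=e^{-2\pi i t\cdot k}\phi(k)$.

\begin{theorem}\label{embedding}
Let $\mu$ be a point process and $w$ any system of weights. Then
$\widehat{\palm^w_1}$ is a positive translation bounded measure. The assignment
$\hat f\mapsto N^w_f$, $f\in\Sch$, has a unique extension to an isometric
embedding
\[ \theta^w:L^2(\Rd,\widehat{\palm^w_1})\longrightarrow L^2(X,\mu)\,, \]
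and $\theta^wU_t=T_t\theta^w$ for all $t\in\Rd$.
\end{theorem}

{\sc Proof:} Let $h\in\Sch$. Inserting the integral that defines $\hat h$ into
the finite sum $\gamma_{\gl,R}(\hat h)$, we get
\[ \gamma_{\gl,R}(\hat h)=R^{-d}\int_{\Rd}h(k)
   \Bigl|\int_{C_R}e^{-2\pi i k\cdot x}\dd\gl^w(x)\Bigr|^2\dd k\,. \]
So $\palm^w_1(\hat h)\ge0$ whenever $h\ge0$, by Prop.~\ref{moments}. A
distribution that is non-negative on non-negative functions is a positive Radon
measure; this is Riesz's representation theorem in the form
\cite[Thm.~2.1.7]{Hormander}. Thus there is a positive measure $\sigma$ with
$\int h\dd\sigma=\palm^w_1(\hat h)$ for all $h\in C_c^\infty(\Rd)$.

Fix such an $h$ with $h\ge\chF_{C_1}$. Translating $h$ does not change
$|\hat h|$, so \eqref{tempered} gives $\sigma(a+C_1)\le c_1\|\hat h\|_\rho$ for
all $a\in\Rd$. Hence $\sigma$ is translation bounded, and so tempered. Since
$C_c^\infty(\Rd)$ is dense in $\Sch$, we have $\widehat{\palm^w_1}=\sigma$.

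Now let $f\in\Sch$ and $F=f\otimes\overline f$. Then $N^w_F=|N^w_f|^2$, and
Parseval's formula gives
\[ F^\flat(y)=\int f(s)\overline{f(s+y)}\dd s
   =\int|\hat f(k)|^2e^{-2\pi i k\cdot y}\dd k\,. \]
So $F^\flat$ is the Fourier transform of $|\hat f|^2$, and by
Prop.~\ref{moments},
\[ \int_X|N^w_f|^2\dd\mu=\palm^w_1(F^\flat)=\int_{\Rd}|\hat f|^2\dd\sigma\,. \]
The linear map $\hat f\mapsto N^w_f$ is therefore well defined and isometric on
the dense subspace $\Sch$ of $L^2(\Rd,\sigma)$, and it extends uniquely. The
relation $\theta^wU_t=T_t\theta^w$ holds on $\Sch$, because
$U_t\hat f=\widehat{T_tf}$ and $N^w_{T_tf}=T_tN^w_f$. By continuity it holds
everywhere. \qed

\begin{remark}
Ergodicity was not used. When $\mu$ is ergodic, Thm.~\ref{correlations}(i)
below shows that $\widehat{\palm^w_1}$ is the diffraction of almost every
individual point set.
\end{remark}

\section{The algebra generated by the counting functions}\label{algebraSec}

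For $q\ge1$, let $\CalA_q$ be the real linear span of the constant function $1$
and of all products $N^w_{f_1}\cdots N^w_{f_p}$ with $p\ge q$ and with real
$f_j\in C_c^\infty(\Rd)$. Correlations involve at least two points, so
$\CalA_2$ is the space that they describe directly.

\begin{theorem}\label{algebra}
Suppose that $w_1,\dots,w_m$ are distinct and non-zero. Then every $\CalA_q$ is
uniformly dense in $C(X,\RR)$. In particular, for any point process $\mu$, the
algebra generated by $1$ and $\theta^w(\Sch)$ is dense in $L^2(X,\mu)$.
\end{theorem}

{\sc Proof:} The mass $\gl^w(\{x\})$ tells us whether $\gL$ has a point at $x$
and, if so, its colour. Hence $\gl\ne\gl'$ implies
$N^w_f(\gl)\ne N^w_f(\gl')$ for some real $f\in C_c^\infty(\Rd)$. Odd powers
are injective on $\RR$, so $(N^w_f)^{2q+1}\in\CalA_q$ also separates $\gl$ from
$\gl'$. Thus $\CalA_q$ is an algebra of continuous functions on a compact space
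that contains $1$ and separates points. By the Stone--Weierstrass theorem it is
dense. The last statement follows because $N^w_f=\theta^w(\hat f)$ and $C(X)$
is dense in $L^2(X,\mu)$. \qed

\section{Higher correlations and the law of the process}\label{higher}

Here we use Wiener's pointwise ergodic theorem for cubes \cite{Wiener, FN}: if
$\mu$ is ergodic and $G\in C(X)$, then $\Av_R(G)\to\mu(G)$ almost everywhere as
$R\to\infty$.

\begin{theorem}\label{correlations}
Let $\mu$ be an ergodic point process.
\begin{itemize}
\item[(i)] For $\mu$-almost every $\gl$, all the correlations exist, and
$\gamma^{(n+1)}_\gl=\palm^w_n$ for all $n\ge1$.
\item[(ii)] Suppose that the weights are distinct and non-zero. If $\nu$ is any
point process with $\dot\nu^w_n=\palm^w_n$ for all sufficiently large $n$, then
$\nu=\mu$.
\end{itemize}
For such weights, therefore, the correlations of almost any one point set
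determine $\mu$, even if finitely many of them are withheld.
\end{theorem}

{\sc Proof:} (i) Apply the ergodic theorem to a countable dense subset of
$C(X)$. Since $|\Av_R(G)|\le\|G\|_\infty$, we obtain a single set of full
measure on which $\Av_R(G)\to\mu(G)$ for all $G\in C(X)$. For $\gl$ in this set
and any test function $h=F^\flat$, Lemma~\ref{boundary} and Prop.~\ref{moments}
give
\[ \lim_{R\to\infty}\gamma_{\gl,R}(h)=\lim_{R\to\infty}\Av_R(N^w_F)(\gl)
   =\mu(N^w_F)=\palm^w_n(h)\,. \]

(ii) Choose $q\ge2$ so that $\dot\nu^w_n=\palm^w_n$ for all $n\ge q-1$. By
Prop.~\ref{moments} with $F=f_0\otimes\dots\otimes f_n$, the probability
measures $\mu$ and $\nu$ agree on $\CalA_q$. By Thm.~\ref{algebra} they agree
on $C(X)$, so they are equal. \qed

\section{Final comments}

The proof has a consequence for single point sets, with no measure given in
advance. Suppose that the weights are distinct and non-zero and that all the
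correlations of some $\gl\in X$ exist. By Lemma~\ref{boundary},
$\Av_R(G)(\gl)$ converges for $G\in\CalA_2$. By Thm.~\ref{algebra} it then
converges for all $G\in C(X)$, and the limit is a point process that depends
only on the correlations of $\gl$. This is the analogue for point sets of
Furstenberg's correspondence between sequences and shift invariant measures.

Uniform discreteness has entered only through the bound \eqref{K}, the
compactness of $X$, and the injectivity of $\gl\mapsto\gl^w$. The same proofs
therefore apply, with $\gl^w=\gl$, to any closed invariant set of uniformly
translation bounded real measures on $\Rd$, which is the setting of \cite{BL}
for real measures on this group.

\end{document}
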